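\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\db}{\bar\partial}
\newcommand{\Ti}{T^{\mathfrak i}}
\newcommand{\Tr}{T^{\mathfrak r}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\begin{document}
\title[The M. Riesz theorem at the critical exponent]
{A short proof of the M.~Riesz theorem for pseudo-holomorphic functions
at the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baratchart, Borichev and Chaabi extended the M.~Riesz theorem to solutions of
$\db w=\alpha\bar w$ on the disk, for $\alpha\in L^2$ and $1<p<\infty$.
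We derive their theorem from the Fredholm alternative in $L^{2p}$ of the disk.
The proof needs no weighted inequality, no multiplier theorem, and no prior
treatment of smoother coefficients. We also give short proofs of their
topological converse to the similarity principle, of their result on the
conductivity equation, and of the multiplier theorem itself.
\end{abstract}
\maketitle

\section{Introduction}

The classical theory of the equation $\db w=\alpha\bar w$, due to Bers
\cite{Bers} and Vekua \cite{Vekua}, covers coefficients in $L^r$ with $r>2$.
A solution is then a holomorphic function times a continuous zero-free factor,
and Hardy classes of solutions behave much like holomorphic ones
\cite{BLRR,BFL,Kl}. For $r=2$ the factor may be unbounded. Nevertheless,
Baratchart, Borichev and Chaabi \cite{BBC} proved that the M.~Riesz theorem
survives: one can prescribe in $L^p$ the real part of the boundary values of a
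Hardy solution, and this problem is well posed.

Their proof starts from the theorem for bounded coefficients and passes to the
limit in the factorization. The limit is controlled by the
Hunt--Muckenhoupt--Wheeden theorem and by a multiplier theorem. Both steps
depend on a localized John--Nirenberg inequality and on equicontinuity
estimates for the Beurling transform.

Our proof replaces these tools by a choice of exponents. Put $q=2p/(p+1)$.
Then $H^p\subset L^{2p}(\D)$, and there are bounded maps
\begin{equation}\label{chain}
L^{2p}(\D)\xrightarrow{\ w\mapsto\alpha\bar w\ }L^q(\D)
\xrightarrow{\ \db^{-1}\ }W^{1,q}(\D)\subset L^{2p}(\D),
\end{equation}
whose composition is compact. Moreover, traces of $W^{1,q}$-functions on circles
lie in $L^p$. So the problem becomes a Fredholm equation in $L^{2p}(\D)$ whose
solutions automatically satisfy the Hardy condition and have $L^p$ boundary
values. This gives the full theorem, with the same dependence of the constant
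on $p$ and $|\alpha|$ as in \cite{BBC}.

The general scheme, namely an integral equation whose kernel is shown to be
trivial by the similarity principle, is Vekua's \cite{Vekua}. Such
representations were used for Hardy and Smirnov classes with $r>2$ by Klimentov
(see \cite{Kl}) and by Baratchart, Leblond, Rigat and Russ \cite{BLRR}.
For $L^2$ coefficients, the closest work is that of Nachman, Regev and Tataru
\cite{NRT}; see also the earlier Liouville theorem of Brown and Uhlmann
\cite{BU}. In \cite{NRT} the equation is inverted on the plane, with exponents
corresponding to $p=2$ in \eqref{chain}, and a related boundary problem is
solved for $L^2$ data and coefficients coming from a conductivity. What we add
is that the endpoint space $L^{2p}(\D)$ captures the whole Hardy class, for
every $p\in(1,\infty)$ and every $\alpha\in L^2$.

A second principal result of \cite{BBC} is a converse to the similarity
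principle. There, existence takes two Leray--Schauder arguments and an
approximation, while uniqueness takes a reflection, growth estimates and a
Liouville argument. Here, existence follows from Schauder's theorem in the way
that is customary for $r>2$, and uniqueness from one integration by parts.
The test function is borrowed from Trudinger's proof of the comparison principle
for equations in divergence form \cite[Theorem 10.7]{GT}.

Section~\ref{prelim} lists the classical facts we use, and Section~\ref{simil}
recalls the similarity principle. The main theorem is proved in
Section~\ref{riesz}. Sections~\ref{param}, \ref{hardy} and \ref{dirichlet} treat
the converse principle, its topological form, and the conductivity equation.
The appendix proves two elementary lemmas from Section~\ref{prelim}, and then the
multiplier theorem, which is used nowhere else. No result of \cite{BBC} is
assumed. References to that paper follow the numbering of arXiv:1309.3079.

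\section{Notations and preliminaries}\label{prelim}

Let $\D_\rho$ and $\T_\rho$ be the disk and the circle of center $0$ and radius
$\rho$, with $\D=\D_1$ and $\T=\T_1$. Function spaces are on $\D$ unless
otherwise indicated, $\|\cdot\|_t$ is the norm of $L^t=L^t(\D)$, and a subscript
$\R$ means real-valued. Integrals on circles are taken against arclength, and
the values of a Sobolev function on a circle are those of its trace. We put
\[
f_\rho(z)=f(\rho z),\qquad
N_p(f)=\sup_{0<\rho<1}\Bigl(\int_{\T_\rho}|f|^p\Bigr)^{1/p}.
\]
The Hardy space $H^p$ consists of the holomorphic $F$ with $N_p(F)<\infty$.

Besides the Fredholm alternative and Schauder's fixed point theorem, we use the
following textbook facts.

\begin{itemize}
\item \emph{Sobolev spaces} \cite{AF}. For $1\le t<2$, $W^{1,t}$ embeds in
$L^{2t/(2-t)}$, and for $t>2$ in $C(\overline\D)$. The embedding
$W^{1,t}\subset L^t$ is compact. For $1<t<\infty$, the trace maps $W^{1,t}$ onto
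$W^{1-1/t,t}(\T)$ with kernel $W^{1,t}_0$. The Poincar\'e inequality
$\|f\|_2\le C_E\|\nabla f\|_2$ holds for $f\in W^{1,2}$ vanishing on a fixed set
$E\subset\D$ of positive area, or $E\subset\T$ of positive length.

\item \emph{Trudinger's inequality} \cite{AF,GT}, in a weak form: for
$k<\infty$, the norm $\|e^{|s|}\|_k$ is bounded in terms of $k$ and
$\|s\|_{W^{1,2}}$.

\item \emph{Hardy spaces} \cite{Duren}. Let $1\le p<\infty$. Each $F\in H^p$ has
nontangential limits a.e., $F_\rho\to F$ in $L^p(\T)$, and
$N_p(F)=\|F\|_{L^p(\T)}$. If $F\not\equiv0$, it is a Blaschke product times a
zero-free $H^p$-function. The boundary moduli of such $F$ are the nonnegative
$h\in L^p(\T)$ with $\log h\in L^1(\T)$.

\item \emph{The classical M.~Riesz theorem} \cite{Duren}. For $1<p<\infty$,
$\psi\in L^p_\R(\T)$ and $c\in\R$, exactly one $\Phi=\Phi_{\psi,c}\in H^1$ has
$\re\Phi=\psi$ on $\T$ and $\int_\T\im\Phi=c$. It satisfies
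\begin{equation}\label{MR}
N_p(\Phi_{\psi,c})\le C_p\bigl(\|\psi\|_{L^p(\T)}+|c|\bigr).
\end{equation}

\item \emph{The Cauchy transform} \cite[Chapter 4]{AIM}. For $1<t<\infty$, the
operator $\mathcal Cf(z)=\frac1\pi\int_\D f(\zeta)(z-\zeta)^{-1}dm(\zeta)$,
where $m$ is area, is bounded from $L^t$ to $W^{1,t}(\D_2)$, and
$\db\,\mathcal Cf=f$ in $\D$.
\end{itemize}

The next two lemmas are known. Their short proofs are in the appendix.

\begin{lem}\label{emb}
Let $1<p<\infty$ and $q=2p/(p+1)$.
\begin{itemize}
\item[(i)] If $F\in H^p$, then $\|F\|_{2p}\le N_p(F)$.
\item[(ii)] If $f\in W^{1,q}$, then $\|f\|_{2p}+N_p(f)\le C_p\|f\|_{W^{1,q}}$,
and $f_\rho\to f$ in $L^p(\T)$ as $\rho\to1$.
\end{itemize}
\end{lem}

\begin{lem}\label{expo}
Let $s\in W^{1,2}$ and $f\in W^{1,t}$, $1<t<2$. Then $e^sf\in W^{1,\tau}$ for
$1<\tau<t$, we have $\nabla(e^sf)=e^s(\nabla f+f\nabla s)$, and the trace of
$e^sf$ is computed pointwise from those of $s$ and $f$.
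\end{lem}

By dilation, Lemma~\ref{expo} holds on every disk. Taking $f=1$ and using
Lemma~\ref{emb}(ii), we get for $s\in W^{1,2}$ that
\begin{equation}\label{expcirc}
N_k(e^s)<\infty\quad\text{and}\quad (e^s)_\rho\to e^s\ \text{in }L^k(\T),
\qquad 1<k<\infty.
\end{equation}
Lemma~\ref{emb}(ii) also shows that a holomorphic function in $W^{1,t}$, $t>1$,
lies in $H^1$ and has its trace as boundary function. Hence it is constant if
this trace is real, or purely imaginary.

Finally, we fix two right inverses of $\db$. For $f\in L^t$, $1<t<\infty$, the
function $Rf(z)=\overline{\mathcal Cf(1/\bar z)}$ is holomorphic in $\D$,
vanishes at $0$, lies in $W^{1,t}$, and equals $\overline{\mathcal Cf}$ on $\T$.
Set
\[
\Ti f=\mathcal Cf-Rf,\qquad \Tr f=\mathcal Cf+Rf .
\]
These real-linear operators are bounded from $L^t$ to $W^{1,t}$, and
$\db\Ti f=\db\Tr f=f$. On $\T$ we have $\Ti f=-2i\im Rf$ and $\Tr f=2\re Rf$.
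Thus \emph{$\Ti f$ is imaginary on $\T$, $\Tr f$ is real on $\T$, and both have
zero mean there}. By the previous paragraph, these properties single them out
among the solutions of $\db s=f$ in $W^{1,t}$.

\section{Pseudo-holomorphic functions}\label{simil}

Let $\alpha\in L^r$, $2\le r<\infty$. As in \cite{BBC}, a solution of
\begin{equation}\label{eq}
\db w=\alpha\bar w\quad\text{in }\D
\end{equation}
is a distributional solution lying in $L^\gamma_{loc}$ for some
$\gamma>r/(r-1)$. It is equivalent to ask that $w\in W^{1,t}_{loc}$ for some
$t>1$. Indeed, $\alpha\bar w\in L^t_{loc}$ for some $t>1$, and $w$ is locally a
Cauchy transform of this function plus a holomorphic one. The converse follows
from the Sobolev embedding. In particular, the notion does not depend on $r$.

\begin{lem}[Similarity principle]\label{sim}
Let $w\in W^{1,t}_{loc}$, $t>1$, satisfy $|\db w|\le g|w|$ with $g\in L^r$.
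Put $a=\db w/w$ where $w\ne0$, and $a=0$ elsewhere. If $s=\Ti a$ or $s=\Tr a$,
then $s\in W^{1,r}$ and $w=e^sF$ with $F$ holomorphic.
\end{lem}

\begin{proof}
We have $|a|\le g$, and $\db(e^{-s}w)=e^{-s}(\db w-aw)=0$ by Lemma~\ref{expo}.
\end{proof}

\begin{cor}\label{zero}
Let $w\in W^{1,t}$, $t>1$, satisfy $|\db w|\le g|w|$ with $g\in L^2$. If $w$ is
imaginary on $\T$ and $\int_\T w=0$, then $w=0$.
\end{cor}

\begin{proof}
Write $w=e^sF$ with $s$ real on $\T$. By Lemma~\ref{expo}, $F=e^{-s}w$ lies in
$W^{1,\tau}$ for some $\tau>1$ and is imaginary on $\T$. So $F$ is a constant,
and $F\int_\T e^s=0$ forces $F=0$.
\end{proof}

\section{The generalized conjugation operator}\label{riesz}

For $1<p<\infty$, let $G^p_\alpha$ be the real vector space of solutions of
\eqref{eq} with $N_p(w)<\infty$, normed by $N_p$. The main theorem is
\cite[Theorem 6.2]{BBC}, together with the existence of the boundary values that
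its statement requires.

\begin{thm}\label{main}
Let $\alpha\in L^2$ and $1<p<\infty$. For each $w\in G^p_\alpha$, the limit
$w_\T=\lim_{\rho\to1}w_\rho$ exists in $L^p(\T)$. Given $\psi\in L^p_\R(\T)$ and
$c\in\R$, exactly one $w\in G^p_\alpha$ satisfies
\[
\re w_\T=\psi,\qquad \int_\T\im w_\T=c.
\]
With a constant $C$ depending only on $p$ and $|\alpha|$, we have
\begin{equation}\label{est}
N_p(w)+\|w\|_{2p}\le C\bigl(\|\psi\|_{L^p(\T)}+|c|\bigr).
\end{equation}
\end{thm}

\subsection{An integral equation}

Let $q=2p/(p+1)$ and $K_\alpha w=\Ti(\alpha\bar w)$. Since $1/q=1/2+1/(2p)$,
H\"older's inequality gives $K_\alpha w\in W^{1,q}$ for $w\in L^{2p}$. By
Lemma~\ref{emb}(ii),
\begin{equation}\label{K}
\|K_\alpha w\|_{2p}+N_p(K_\alpha w)\le C_p\|\alpha\|_2\|w\|_{2p}.
\end{equation}

\begin{prop}\label{inv}
The operator $I-K_\alpha$ is invertible on the real Banach space $L^{2p}$. The
norm of its inverse is bounded in terms of $p$ and $|\alpha|$.
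\end{prop}

\begin{proof}
If $\beta$ is bounded, then $K_\beta$ maps $L^{2p}$ boundedly into $W^{1,2p}$,
so it is compact on $L^{2p}$. By \eqref{K} and density, $K_\beta$ is compact for
every $\beta\in L^2$. Put $g=|\alpha|$. In view of the Fredholm alternative, it
suffices to find $C$ such that
\[
\|w\|_{2p}\le C\|w-K_\beta w\|_{2p}
\qquad\text{whenever } w\in L^{2p},\ |\beta|\le g.
\]
If there is none, choose $|\beta_n|\le g$ and $\|w_n\|_{2p}=1$ with
$w_n-K_{\beta_n}w_n\to0$. Write $\beta_n\bar w_n=g\bar v_n$ with
$|v_n|\le|w_n|$, so that $K_{\beta_n}w_n=K_gv_n$. Along a subsequence, $v_n$ has
a weak limit $v$ in $L^{2p}$. As $K_g$ is compact, $w_n$ converges in norm to
$w:=K_gv$, and $\|w\|_{2p}=1$. In the limit, $|\int_Ev|\le\int_E|w|$ for every
measurable $E\subset\D$, so $|v|\le|w|$ a.e. Thus $w=\Ti(g\bar v)\in W^{1,q}$
satisfies $|\db w|\le g|w|$, and its trace is imaginary with zero mean.
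Corollary~\ref{zero} gives $w=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\subsubsection{Existence part}
By \eqref{MR} and Lemma~\ref{emb}(i), $\Phi_{\psi,c}\in L^{2p}$. Let
$w\in L^{2p}$ be the solution of
\begin{equation}\label{rep}
w=\Phi_{\psi,c}+K_\alpha w .
\end{equation}
Applying $\db$ shows that $w$ solves \eqref{eq}. Proposition~\ref{inv} gives
$\|w\|_{2p}\le CN_p(\Phi_{\psi,c})$, and \eqref{est} follows from \eqref{rep},
\eqref{K} and \eqref{MR}. The two terms on the right of \eqref{rep} lie in $H^p$
and $W^{1,q}$, so $w_\rho$ converges in $L^p(\T)$ to the sum of their boundary
values. Since $K_\alpha w$ is imaginary with zero mean on $\T$, the boundary
conditions hold.

\subsubsection{Boundary values and uniqueness}
It remains to show that every $w\in G^p_\alpha$ arises from this construction
for some pair $(\psi,c)$. Indeed, $w_\T$ then exists, and the pair must be
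$(\re w_\T,\int_\T\im w_\T)$.

Fix $1<\ell<\ell_1<p$ and write $w=e^sF$ by Lemma~\ref{sim}. By \eqref{expcirc}
and H\"older's inequality on circles, $F=e^{-s}w\in H^{\ell_1}\subset
L^{2\ell_1}$. As $e^s$ lies in every $L^k$, $k<\infty$, we get $w\in L^{2\ell}$.

We may therefore use \eqref{K} with $\ell$ in place of $p$. It shows that the
holomorphic function $\Phi=w-K_\alpha w$ belongs to $H^\ell$. Hence $w_\rho$
converges in $L^\ell(\T)$ to a function with real part $\psi:=\re\Phi$. Since
$N_p(w)<\infty$, Fatou's lemma gives $\psi\in L^p(\T)$. Thus
$\Phi=\Phi_{\psi,c}$ with $c=\int_\T\im\Phi$, and $w$ solves \eqref{rep} in
$L^{2\ell}$. By Proposition~\ref{inv}, $I-K_\alpha$ is injective on $L^{2\ell}$.
So $w$ is the solution constructed above. \qed

\section{Holomorphic parametrization}\label{param}

The following theorem contains \cite[Theorem 4.1 and Corollary 4.2]{BBC}. Its
proof is independent of Section~\ref{riesz}.

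\begin{thm}\label{conv}
Let $\alpha\in L^r$, $2\le r<\infty$, $\psi\in W_\R^{1-1/r,r}(\T)$ and
$\lambda\in\R$. Fix one of the normalizations
\[
\text{\rm(a)}\ \ \re s|_\T=\psi,\ \int_\T\im s=\lambda;\qquad
\text{\rm(b)}\ \ \im s|_\T=\psi,\ \int_\T\re s=\lambda .
\]
For each holomorphic $F\not\equiv0$ on $\D$, exactly one normalized
$s\in W^{1,r}$ makes $e^sF$ a solution of \eqref{eq}. It satisfies
\begin{equation}\label{sest}
\|s\|_{W^{1,r}}\le C_r\bigl(\|\alpha\|_r+\|\psi\|_{W^{1-1/r,r}(\T)}
+|\lambda|\bigr).
\end{equation}
If $F_n\to F\not\equiv0$ locally uniformly, the corresponding $s_n$ tend to $s$
in $W^{1,r}$.
\end{thm}

\subsection{Existence part}
Extend $\psi$ to $\Psi\in W^{1,r}_\R$ with comparable norm. In case (a), put
$S=\Ti$ and $A=\Psi-S(\db\Psi)+i\lambda/2\pi$. In case (b), put $S=\Tr$ and
$A=i\Psi-S(i\db\Psi)+\lambda/2\pi$. Then $A$ is holomorphic and normalized. By
Lemma~\ref{expo}, $e^sF$ solves \eqref{eq} if and only if
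$\db s=\alpha(\bar F/F)e^{-2i\im s}$. So the requirements on $s$ amount to
\begin{equation}\label{fix}
s=A+S\bigl(\alpha(\bar F/F)e^{-2i\im s}\bigr).
\end{equation}
The argument of $S$ has modulus $|\alpha|$. By dominated convergence, the right
side is a continuous map of $s\in L^2$ into $W^{1,r}$, with values in a ball of
the form \eqref{sest}. This ball is convex and compact in $L^2$, so Schauder's
theorem provides a fixed point in it.

\subsection{Uniqueness part}
Let $u+iv$ be the difference of two solutions of \eqref{fix}, with $u,v$ real.
Both $u$ and $v$ have zero mean on $\T$, one of them lies in $W^{1,2}_0$, and
$|\db(u+iv)|\le2|\alpha||v|$. Therefore
\begin{equation}\label{jac}
|\nabla u|^2+|\nabla v|^2-2(u_xv_y-u_yv_x)=4|\db(u+iv)|^2\le16|\alpha|^2v^2 .
\end{equation}
For $\varepsilon>0$, put $h=1/\varepsilon-1/(\varepsilon+v^+)\in W^{1,2}$. Then
$\nabla h=\omega\nabla v$, where $\omega=(\varepsilon+v)^{-2}$ on $\{v>0\}$ and
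$\omega=0$ elsewhere. One of $u,h$ lies in $W^{1,2}_0$. Approximating it by test
functions and integrating by parts, we get $\int_\D(u_xh_y-u_yh_x)=0$. So the
Jacobian term disappears when we multiply \eqref{jac} by $\omega$ and integrate:
\[
\int_\D\bigl|\nabla\log(1+v^+/\varepsilon)\bigr|^2
=\int_\D\omega|\nabla v|^2\le16\|\alpha\|_2^2 .
\]
The function $\log(1+v^+/\varepsilon)$ vanishes on $E=\{\xi\in\T:v(\xi)\le0\}$,
which has positive length because $\int_\T v=0$. By the Poincar\'e inequality,
it stays bounded in $L^2$ as $\varepsilon\to0$. Hence $v^+=0$. Exchanging the
two solutions gives $v=0$. Now \eqref{jac} shows that $u$ is constant, so $u=0$.

\subsection{Continuity}
By \eqref{sest}, every subsequence of $(s_n)$ has a further subsequence
converging a.e. Along it, the right side of \eqref{fix}, written for $F_n$ and
$s_n$, converges in $W^{1,r}$ by dominated convergence. The limit solves
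\eqref{fix} for $F$, so it equals $s$. \qed

\section{Hardy spaces on the disk}\label{hardy}

For a solution $w$ of \eqref{eq}, let $F^{\mathfrak i}$ and $F^{\mathfrak r}$ be
the holomorphic factors in Lemma~\ref{sim} obtained from $\Ti$ and $\Tr$. We now
recover \cite[Theorem 5.1]{BBC}.

\begin{thm}\label{hs}
Let $\alpha\in L^r$, $2\le r<\infty$, and $1<p<\infty$.
\begin{itemize}
\item[(i)] $G^p_\alpha$ is a real Banach space, on which
$\|w_\T\|_{L^p(\T)}\le N_p(w)\le C\|w_\T\|_{L^p(\T)}$ with $C=C(p,|\alpha|)$.
\item[(ii)] If $w\in G^\ell_\alpha$ for some $\ell\in(1,\infty)$ and
$w_\T\in L^p(\T)$, then $w\in G^p_\alpha$.
\item[(iii)] $w\mapsto F^{\mathfrak i}$ maps $G^p_\alpha$ homeomorphically onto
$H^p$. The moduli $|w_\T|$ of nonzero $w\in G^p_\alpha$ are exactly the
nonnegative $h\in L^p(\T)$ with $\log h\in L^1(\T)$.
\item[(iv)] If $r>2$, then $w\mapsto F^{\mathfrak r}$ is a homeomorphism onto
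$H^p$ too, and $w$ tends to $w_\T$ nontangentially a.e.
\end{itemize}
\end{thm}

\begin{proof}
Assertion (i) is immediate from Theorem~\ref{main}, which makes $G^p_\alpha$
isomorphic to $L^p_\R(\T)\times\R$. Assertion (ii) is trivial if $\ell\ge p$.
Otherwise, uniqueness in $G^\ell_\alpha$ identifies $w$ with the element of
$G^p_\alpha$ having the same data.

Write $w=e^sF$, where $F=F^{\mathfrak i}$, or else $r>2$ and
$F=F^{\mathfrak r}$. Then $e^{\pm s}$ are bounded on $\T$ independently of $w$:
they are unimodular in the first case, and $W^{1,r}\subset C(\overline\D)$ in
the second. If one of $N_p(w)$, $N_p(F)$ is finite, then \eqref{expcirc} shows
that $N_\ell(w)$ and $N_\ell(F)$ are finite for $1<\ell<p$, and that
\begin{equation}\label{bv}
w_\T=e^sF\quad\text{on }\T.
\end{equation}
By (ii) and its holomorphic case $\alpha=0$, it follows that $w\in G^p_\alpha$
if and only if $F\in H^p$. By (i), the norms are comparable. With
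Theorem~\ref{conv} for $\psi=0$, $\lambda=0$, we conclude that $w\mapsto F$ is a
bijection, continuous at $0$ in both directions.

If $F_n\to F\not\equiv0$ in $H^p$, then $s_n\to s$ in $W^{1,r}$ by
Theorem~\ref{conv}. If $w_n\to w\not\equiv0$ in $G^p_\alpha$, then $w_n\to w$ in
measure and $w=e^sF\ne0$ a.e. Hence $\alpha\bar w_n/w_n\to\alpha\bar w/w$ in
$L^r$, and again $s_n\to s$ in $W^{1,r}$. In both cases $e^{\pm s_n}\to
e^{\pm s}$ boundedly and in measure on $\T$. Continuity in both directions now
follows from \eqref{bv} and (i).

The remaining claims are inherited from $H^p$, because
$|w_\T|=|F^{\mathfrak i}|$ on $\T$, and $s\in C(\overline\D)$ when $r>2$.
\end{proof}

\section{Dirichlet problem for the conductivity equation}\label{dirichlet}

Let $\log\sigma\in W^{1,2}_\R$ and $\kappa=\sigma^{1/2}$. We consider
distributional solutions of
\begin{equation}\label{cond}
\operatorname{div}(\sigma\nabla u)=0\quad\text{in }\D
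\end{equation}
in the class matching Section~\ref{simil}, that is, $u\in W^{1,t}_{loc}$ for
some $t>1$. This class is stable under multiplication by $\kappa^{\pm1}$, by
Lemma~\ref{expo}. A real $u$ solves \eqref{cond} if and only if
$\nabla v=\sigma(-u_y,u_x)$, or equivalently $\db v=i\sigma\db u$, for some real
$v$ in the same class. Make the usual substitution $w=\kappa u+iv/\kappa$,
$\alpha=\db\log\kappa$ (see \cite{BLRR}). Then
\[
\db w-\alpha\bar w=\kappa\,\db u+i\kappa^{-1}\db v .
\]
So the real solutions of \eqref{cond} are the functions $\kappa^{-1}\re w$, where
$w$ solves \eqref{eq}. This leads to \cite[Theorem 7.1]{BBC}.

\begin{thm}
Let $1<p<\infty$ and $\kappa\psi\in L^p(\T)$. Exactly one solution $u$ of
\eqref{cond} satisfies $(\kappa u)_\rho\to\kappa\psi$ in $L^p(\T)$. Moreover,
$N_p(\kappa u)\le C(p,\sigma)\|\kappa\psi\|_{L^p(\T)}$.
\end{thm}

\begin{proof}
We may take $\psi$ and $u$ real. Theorem~\ref{main} gives existence and the
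estimate. Suppose that $(\kappa u)_\rho\to0$ in $L^p(\T)$. For each $\rho<1$,
choose the additive constant in $v$ so that $\int_\T\im w_\rho=0$. By
Lemmas~\ref{sim} and \ref{expo}, $w_\rho\in W^{1,t}$ for all $t<2$. It solves
\eqref{eq} with coefficient $\beta=\rho\alpha_\rho$, so
$(I-K_\beta)w_\rho=\Phi_{(\kappa u)_\rho,0}$. As $\rho\to1$, we have
$\beta\to\alpha$ in $L^2$, hence $K_\beta\to K_\alpha$ in norm by \eqref{K}.
Thus $(I-K_\beta)^{-1}$ stays bounded on $L^{2p}$, and
\[
\|\kappa u\|_{L^{2p}(\D_\rho)}\le\|w_\rho\|_{2p}
\le C\|(\kappa u)_\rho\|_{L^p(\T)}\longrightarrow0 .
\]
Therefore $u=0$.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma~\ref{emb}}
Part (i) is due to Carleman and to Hardy and Littlewood; we recall the argument
presented in \cite{Vu}. Factoring out a Blaschke product and taking a power, we
find $G=\sum a_kz^k\in H^2$ with $|F|^p\le|G|^2$ in $\D$ and equality on $\T$.
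By the Schwarz inequality,
\[
\int_\D|G|^4=\sum_{n\ge0}\frac{\pi}{n+1}\Bigl|\sum_{k=0}^na_ka_{n-k}\Bigr|^2
\le\pi\Bigl(\sum_{k\ge0}|a_k|^2\Bigr)^2=\frac{N_p(F)^{2p}}{4\pi}.
\]

In (ii), the bound on $\|f\|_{2p}$ is the Sobolev embedding, since
$2q/(2-q)=2p$. For $f$ smooth on $\overline\D$, apply the divergence theorem to
the field $|f|^pz/\rho$, and then H\"older's inequality:
\[
\int_{\T_\rho}|f|^p\le\frac2\rho\int_{\D_\rho}|f|^p
+p\int_{\D_\rho}|f|^{p-1}|\nabla f|
\le2\sqrt\pi\,\|f\|_{2p}^p+p\|f\|_{2p}^{p-1}\|\nabla f\|_q .
\]
This bounds $N_p(f)$. The bound and the convergence of $f_\rho$ extend to
$W^{1,q}$ by density. \qed

\subsection{Proof of Lemma~\ref{expo}}
We argue by approximation, as in \cite[Proposition 8.4]{BBC}. Take $s_n,f_n$
smooth on $\overline\D$, with $s_n\to s$ in $W^{1,2}$ and $f_n\to f$ in
$W^{1,t}$. Since $|e^{s_n}-e^s|\le|s_n-s|(e^{|s_n|}+e^{|s|})$, the Sobolev and
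Trudinger inequalities give $e^{s_n}\to e^s$ in every $L^k$, $k<\infty$. Also
$f_n\to f$ in $L^{2t/(2-t)}$, so
$\nabla f_n+f_n\nabla s_n\to\nabla f+f\nabla s$ in $L^t$. Hence
$e^{s_n}f_n\to e^sf$ in $W^{1,\tau}$, with the stated gradient. To identify the
trace, pass to a subsequence along which the traces of $s_n$, $f_n$ and
$e^{s_n}f_n$ converge a.e.\ on $\T$. \qed

\subsection{The multiplier theorem}
Fix $\gamma\in(0,\pi/2)$. For $\xi\in\T$, let $\mathcal M_\gamma g(\xi)$ be the
supremum of $|g|$ over the interior $\Gamma_\xi$ of the convex hull of
$\{\xi\}\cup\D_{\sin\gamma}$.

\begin{thm}
For $1\le p<\infty$, $f\in W^{1,2}_{0,\R}$ and any Borel function $g$ on $\D$,
\[
N_p(e^fg)\le C\|\mathcal M_\gamma g\|_{L^p(\T)},
\qquad C=C(p,\gamma,\|\nabla f\|_2).
\]
\end{thm}

In \cite[Theorem 8.10]{BBC}, the constant depends on a scale at which $\nabla f$
has small $L^2$-norm on all squares. Such a scale bounds $\|\nabla f\|_2$, so
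that theorem follows.

\begin{proof}
Replacing $f,g$ by $pf,|g|^p$, we may assume $p=1$. Fix $\rho\in(0,1)$, and put
$d=(1-\rho)\sin\gamma$ and $I_t=\{\rho e^{i\theta}:|\theta-t|<d\}$. We claim
that
\begin{equation}\label{arc}
\int_{I_t}e^f\le C_0(1-\rho),\qquad C_0=C_0(\|\nabla f\|_2).
\end{equation}
By density and Fatou's lemma, it is enough to consider $f\in C_c^\infty(\D)$,
extended by zero. The function $\varphi(z)=f\bigl(e^{it}(\rho+(1-\rho)z)\bigr)$
has the same Dirichlet integral on $\C$ as $f$, and vanishes for $\re z>1$. The
Poincar\'e inequality gives $\|\varphi\|_{W^{1,2}(\D_2)}\le C\|\nabla f\|_2$. Fix
$\chi\in C_c^\infty(\D_2)$ equal to $1$ on $\D$, and put $U=\chi e^\varphi$. By
the Trudinger and Schwarz inequalities, $\int_\C|\nabla U|$ is bounded in terms
of $\|\nabla f\|_2$. Any circle $\Sigma$ consists of four graphs of slope at most
$1$ over the coordinate axes, so integration along vertical and horizontal lines
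gives $\int_\Sigma|U|\le4\sqrt2\int_\C|\nabla U|$. In the variable $z$, the arc
$I_t$ is a circular arc inside $\D$. Scaling back proves \eqref{arc}.

By convexity, $\Gamma_{e^{it}}$ contains the disk
$\rho e^{it}+(1-\rho)\D_{\sin\gamma}$, hence also $I_t$. Fubini's theorem now
yields
\[
\int_{\T_\rho}e^f|g|=\frac1{2d}\int_0^{2\pi}\Bigl(\int_{I_t}e^f|g|\Bigr)dt
\le\frac{C_0}{2\sin\gamma}\int_\T\mathcal M_\gamma g. \qedhere
\]
\end{proof}

\end{document}
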